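\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\genmem}{\mathsf{GenMem}}
\newcommand{\chrmem}{\mathsf{ChrMem}}
\newcommand{\safe}{\mathsf{Safe}}
\newcommand{\tail}{\mathsf{Tail}}
\newcommand{\fall}{\mathsf{Fall}}
\newcommand{\win}{\mathsf{Win}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Ws}{W_{\mathrm{safe}}}
\newcommand{\Wr}{W_{\mathrm{reach}}}
\newcommand{\Wt}{W_{\mathrm{tail}}}

\title{General versus chromatic memory with two colors:\\ safety, prefix-independence, and both players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozachinskiy found a winning condition over 5 colors for which 2 states of general memory suffice in all finite arenas, while no bounded chromatic memory does. He asked whether such a gap is possible for a safety condition, for a prefix-independent condition, and for a condition where both players have bounded general memory. We answer all three questions positively, with 2 colors and 2 states. The opponent can even be positional. We also prove two limits on such separations. For prefix-independent Borel conditions, they are impossible if the opponent has bounded chromatic memory. Moreover, the chromatic memory always grows at most polynomially with the arena. For safety conditions it grows at most linearly, which is tight.
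\end{abstract}

\section{Introduction}

In a game on a graph, Protagonist and Antagonist move a token along colored edges forever. Protagonist wins if the resulting sequence of colors belongs to a given set $W$, the winning condition. The usual measure of how complicated her strategy is counts the states of an automaton that implements it. If this automaton reads the edges that are played, one speaks of \emph{general} memory. If it sees only their colors, the memory is \emph{chromatic}. Let $\genmem(W)$ and $\chrmem(W)$ be the numbers of states of each kind that Protagonist needs to play optimally in all finite graphs. The same numbers for the complement $\lnot W$ describe the needs of Antagonist.

\subsection*{Around Kozachinskiy's problems}

Kopczy\'nski~\cite{kop} asked whether $\genmem(W)$ and $\chrmem(W)$ always coincide. Casares~\cite{casares} showed that they do not. Further finite gaps were found for Muller conditions~\cite{ccl} and for regular safety conditions~\cite{bfrv}. Kozachinskiy~\cite{koz} obtained an infinite gap over finitely many colors. His ``Rope Ladder'' condition has 5 colors, lies in the Borel class $\Sigma^0_2$, and satisfies $\genmem(W)=2$ and $\chrmem(W)=+\infty$.

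He posed three problems. Each asks for a condition over finitely many colors with $\genmem(W)<+\infty=\chrmem(W)$ and with one more property:
\begin{enumerate}
\item $W$ is a safety condition;
\item $W$ is prefix-independent;
\item $\genmem(\lnot W)$ is finite.
\end{enumerate}
The third problem concerns the scope of the theory of Bouyer, Le Roux, Oualhadj, Randour and Vandenhove~\cite{blorv}, who characterized the conditions for which both players have bounded chromatic memory. It asks whether general memory gives a larger class. We know of no earlier solution to any of these problems. We solve all three.

\begin{theorem}\label{thm:main}
There are winning conditions $\Ws,\Wr,\Wt\subseteq\{a,b\}^\omega$ with the following properties.
\begin{enumerate}[(a)]
\item $\Ws$ is a safety condition, $\genmem(\Ws)=\genmem(\lnot\Ws)=2$, and $\chrmem(\Ws)=\chrmem(\lnot\Ws)=+\infty$.
\item $\Wr$ is a reachability condition, $\genmem(\Wr)=2$, $\genmem(\lnot\Wr)=1$, and $\chrmem(\Wr)=+\infty$.
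\item $\Wt$ is a prefix-independent $\Sigma^0_2$ condition, $\genmem(\Wt)=2$, and $\chrmem(\Wt)=+\infty$.
\end{enumerate}
For $\Ws$ and $\Wt$, two states of general memory suffice for Protagonist in infinite arenas as well.
\end{theorem}

The last sentence gives the separation over infinite arenas, which was asked for in~\cite{koz,brv}. The parameters are optimal. One color gives only trivial conditions. The pair $(2,1)$ in (b) is the least possible, since $\genmem(W)=1$ forces $\chrmem(W)=1$. The Borel level in (a) and (b) is the lowest possible, since a condition that is both open and closed depends only on a prefix of bounded length.

Can (b) and (c) hold for the same condition? They cannot, even if the opponent is allowed any bounded amount of chromatic memory.

\begin{theorem}\label{thm:pi}
Let $C$ be finite and let $W\subseteq C^\omega$ be Borel and prefix-independent. If $\genmem(W)$ and $\chrmem(\lnot W)$ are finite, then $\chrmem(W)$ is finite.
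\end{theorem}

Finally, we ask how large an infinite separation can be. Let $\chrmem(W,n)$ be the chromatic memory needed in arenas with at most $n$ nodes. By~\cite{kozstate}, a winning strategy with $k$ general states can be replaced by one with $(k+1)^n$ chromatic states, and for individual arenas this is nearly tight. We show that much less is needed when $k$ general states suffice in all arenas.

\begin{theorem}\label{thm:growth}
Let $C$ be finite, and let $W\subseteq C^\omega$ have $\genmem(W)=k<+\infty$. Then $\chrmem(W,n)=O(n^k)$, where the constant depends only on $k$ and $|C|$. If $W$ is a safety condition, then $\chrmem(W,n)\le(k|C|+1)n+1$. Linear growth is attained: $\chrmem(\Ws,n)=\Theta(n)$.
\end{theorem}

Our examples reuse the ladder-shaped order of~\cite{koz}, together with its picture of an ant moving on the ladder. What is new in (a) and (b) is that every color preserves differences of heights. A loss of height can then never be repaired, and this bounds the memory of the second player.

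After the preliminaries, Section~\ref{sec:def} defines the three conditions. Sections~\ref{sec:upp} and~\ref{sec:low} prove Theorem~\ref{thm:main}. Sections~\ref{sec:pi} and~\ref{sec:growth} prove Theorems~\ref{thm:pi} and~\ref{thm:growth}.

\subsection*{Further open questions}

We have not determined whether a single condition can solve Kozachinskiy's second and third problems. By Theorem~\ref{thm:pi}, a Borel example would need unbounded chromatic memory for \emph{both} players. We also do not know whether the growth in Theorem~\ref{thm:growth} can be superlinear.

\section{Preliminaries}

\textbf{Notation.} The set of colors $C$ is finite. For a deterministic automaton, $q\cdot w$ is the state reached from $q$ on the word $w$. For $W\subseteq C^\omega$ and $w\in C^*$, the set $w^{-1}W=\{\alpha\mid w\alpha\in W\}$ is a \emph{residual} of $W$. The \emph{width} of a partial order is the largest size of an antichain in it. By Dilworth's theorem~\cite{dilworth}, a possibly infinite order of finite width $k$ is a union of $k$ chains.

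\subsection{Arenas and strategies}

An \emph{arena} consists of a set of nodes $V$, split between Protagonist (she) and Antagonist (he), and a set of edges $E\subseteq V\times C\times V$ such that every node has an outgoing edge. Arenas are finite unless stated otherwise. A \emph{strategy} of a player picks an outgoing edge after every finite path that ends in a node of this player. Paths that respect these choices are \emph{plays} with the strategy.

When we add to an arena a path \emph{spelling} a word, its inner nodes are new and have one outgoing edge each. An ultimately periodic infinite word is spelled by a path ending in a cycle.

\subsection{Memory structures}

A \emph{memory structure} $\mathcal M$ is a deterministic finite automaton over $E$. It is \emph{chromatic} if its transitions depend only on colors, in which case we regard it as an automaton over $C$. An \emph{$\mathcal M$-strategy} is a strategy whose move depends only on the current node and on the state of $\mathcal M$ after the current path. The initial state of $\mathcal M$ does not depend on the starting node. Strategies with one state are \emph{positional}.

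\subsection{Winning conditions and their memory complexity}

A strategy of Protagonist \emph{wins} from a node $v$ if all infinite plays with it from $v$ are colored by words of $W$. It is \emph{optimal} if it wins from every node from which some strategy wins. The number $\genmem(W)$ is the least $k$ such that every arena has an optimal strategy with $k$ states, and is $+\infty$ if there is no such $k$. Allowing only chromatic memory structures gives $\chrmem(W)$. Considering, in addition, only arenas with at most $n$ nodes gives $\chrmem(W,n)$.

\emph{Safety} conditions are the closed subsets of $C^\omega$, and \emph{reachability} conditions are the open ones. A condition is \emph{prefix-independent} if it equals all its residuals.

\section{The Three Conditions}\label{sec:def}

From here to the end of Section~\ref{sec:low}, we have $C=\{a,b\}$. Let $\chi(m)=1$ if $m\in\{1,2,4,8,\dots\}$, and let $\chi(m)=0$ for all other integers $m$.

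\begin{definition}
A \textbf{monotone automaton} is a countable well-founded partial order $(Z,\preceq)$ with a least element $\bot$, on which every color acts by a monotone map fixing $\bot$. For $z\in Z$, let $\safe(Z,z)$ be the set of $\alpha\in C^\omega$ such that $z\cdot w\ne\bot$ for all prefixes $w$ of $\alpha$. Let $\tail(Z)$ be the set of words that have a suffix in $\safe(Z,z)$ for some $z$.
\end{definition}

We think of the state as the position of an ant, which \emph{falls} when it reaches $\bot$. The set $\safe(Z,z)$ is closed. The set $\tail(Z)$ is prefix-independent and is a countable union of closed sets.

\medskip
\textbf{Ladders.} A \emph{ladder} is a family $g$ of maps $g_m\colon\{0,1\}\to\{0,1\}$, $m\in\mathbb Z$. Its positions are pairs $(h,i)\in\mathbb Z\times\{0,1\}$, where $h$ is the \emph{height} and $i$ is the \emph{flag}. The colors act by
\[
(h,i)\cdot a=(h+1,\,g_{h+1}(i)),\qquad (h,i)\cdot b=(h-1,\,i).
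\]
The ant starts at $(0,0)$ and falls when it visits the set
\[
D=\{(h,i)\mid h<0\}\cup\{(0,1)\}.
\]
Let $\fall(g)$ be the set of infinite words on which it falls.

Write $z\preceq z'$ if $z=z'$ or $z$ has smaller height than $z'$. Both colors preserve $\preceq$, and $D$ is downward closed. Contracting $D$ to an absorbing state $\bot$ therefore gives a monotone automaton $Z$ of width 2 with $\lnot\fall(g)=\safe(Z,(0,0))$.

\begin{definition}
We set $\Wr=\fall(g)$, where $g_m(i)=\chi(m)$ for all $m$ and $i$. We set $\Ws=\lnot\fall(g')$, where $g'_2(i)=1-i$ and $g'_m=g_m$ for $m\neq2$.
\end{definition}

Thus in $\Wr$ the flag records whether the last step up ended at a power of two. The maps $g_m$ are constant, so the colors remain monotone if we also declare $(h,1)\preceq(h,0)$. The set $D$ remains downward closed. Hence $\lnot\Wr$ is given by a monotone automaton of width 1.

\medskip
\textbf{A ladder with halving.} For a prefix-independent condition, we need the ant to forget its initial height. Let $Z_*$ consist of $\bot$ and the pairs $(h,i)$ with $h\ge1$ and $i\in\{0,1,\top\}$. Positions of different heights are ordered by height. Within one height, the flags $0$ and $1$ are incomparable, and both are below $\top$. This order has width 2. For $h\ge2$ and $m\ge1$, put
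\begin{align*}
(1,1)\cdot a&=\bot, & (1,i)\cdot b&=\bot,\\
(1,0)\cdot a=(1,\top)\cdot a&=(2,0), & (2m,i)\cdot b&=(m,\,i\oplus\chi(m)),\\
(h,i)\cdot a&=(h+1,i), & (2m+1,i)\cdot b&=(m,\top).
\end{align*}
Here $\oplus$ is addition modulo 2, extended by $\top\oplus j=\top$. Both colors are monotone within each height. The color $a$ keeps different heights in order. The color $b$ merges only the heights $2m$ and $2m+1$, and it sends the upper one to the greatest position of height $m$. So $Z_*$ is a monotone automaton.

\begin{definition}
We set $\Wt=\tail(Z_*)$.
\end{definition}

\section{Upper Bounds on the General Memory}\label{sec:upp}

The first proposition uses known methods. Its safety part is the argument of Colcombet, Fijalkow and Horn~\cite{cfh}. Conditions of the form $\tail(Z)$ extend Kopczy\'nski's monotonic conditions~\cite{kop}; see~\cite{os} for width 1, and~\cite{co} for the general link between width and memory. We include a proof for completeness.

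\begin{proposition}\label{prop:width}
Let $Z$ be a monotone automaton of width $k$, and let $z_0\in Z$. In every arena, finite or infinite, Protagonist has optimal strategies with $k$ states of general memory for $\safe(Z,z_0)$ and for $\tail(Z)$.
\end{proposition}

\begin{proof}
We may assume $Z\neq\{\bot\}$. For $X\subseteq V$ and $v\notin X$, let $Z_X(v)$ be the set of $z\ne\bot$ with the following property: Protagonist has a strategy from $v$ such that the ant started at $z$ does not fall on any finite play avoiding $X$. If $Z_X(v)$ is non-empty, list its minimal elements as $M_1^v,\dots,M_k^v$, possibly with repetitions. Every element of $Z_X(v)$ lies above one of them.

On the nodes $v\notin X$ with $Z_X(v)\ne\varnothing$, define a strategy $S_X$ with states $1,\dots,k$. In state $I$ at her node $v$, Protagonist makes the first move of a strategy witnessing $M_I^v\in Z_X(v)$. Whoever owns $v$, the edge $(v,c,v')$ that is played satisfies $v'\in X$ or $M_I^v\cdot c\in Z_X(v')$. In the second case, the memory moves to a state $J$ with $M_J^{v'}\preceq M_I^v\cdot c$. By monotonicity, an ant that starts at or above $M_I^v$ stays at or above the current $M_J^{v'}$ until the play enters $X$. In particular, it does not fall before then.

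For $\safe(Z,z_0)$, use $S_\varnothing$ with initial state 1. Number the minimal elements so that $M_1^v\preceq z_0$ whenever $z_0\in Z_\varnothing(v)$. This strategy is optimal.

For $\tail(Z)$, define layers by transfinite induction:
\[
X_\xi=\bigcup_{\eta<\xi}V_\eta,\qquad V_\xi=\{v\notin X_\xi\mid Z_{X_\xi}(v)\neq\varnothing\}.
\]
In $V_\xi$, Protagonist follows $S_{X_\xi}$. She resets the memory to 1 when the layer changes. The index of the layer never increases, so it is eventually constant. The rest of the play is then in $\safe(Z,M_I^v)$ for the current $v$ and $I$. Thus she wins from the union $X$ of all layers.

For $v\notin X$ we have $Z_X(v)=\varnothing$. Fix any strategy of Protagonist and any $z\ne\bot$. Every finite play ending outside $X$ has a non-empty continuation outside $X$ on which an ant placed at $z$ falls. Enumerate all pairs $(t,z)\in\mathbb N\times Z$. For each pair in turn, extend the play until the ant placed at $z$ at time $t$ has fallen. The limit play is not in $\tail(Z)$. So no strategy wins from outside $X$.
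\end{proof}

This gives $\genmem(\Ws)\le2$, $\genmem(\Wt)\le2$ and $\genmem(\lnot\Wr)=1$. The next proposition covers $\lnot\Ws$ and $\Wr$.

\begin{proposition}\label{prop:fall}
For every ladder $g$, we have $\genmem(\fall(g))\le2$.
\end{proposition}

\begin{proof}
Take an arena with $n$ nodes. Give weight $+1$ to $a$ and weight $-1$ to $b$, and consider the mean-payoff game in which Protagonist minimizes. In this game both players have positional optimal strategies~\cite{em}. Let $V^-$ be the set of nodes of negative value, and let $V^+$ be the set of the other nodes. From $V^-$, her positional strategy $S^-$ keeps the play in $V^-$ and drives the height to $-\infty$. From $V^+$, his positional strategy allows only cycles of non-negative weight, so the height never drops by more than $n-1$.

\textbf{Preliminary definitions.} For a node $v$, let $F(v)$ be the set of positions $z$ such that Protagonist, starting at $v$ with the ant at $z$, can force a visit to $D$. It includes $D$. For $z\in F(v)$, let $r(v,z)$ be the least number of steps within which she can force this. It is finite by K\H{o}nig's lemma.

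For $v\in V^+$, all heights in $F(v)$ are less than $n$. Let $M_0^v$ and $M_1^v$ be the elements of $F(v)$ of the greatest height. If there is only one, they coincide. Otherwise, $M_0^v$ is the one with flag 0. Every $z\in F(v)$ satisfies $z\preceq M_J^v$ for some $J$, and for $z=(0,0)$ we can take $J=0$.

\textbf{The strategy.} Its states are 0 and 1, and 0 is initial. In $V^-$, it follows $S^-$. Suppose that it is in state $I$ at $v\in V^+$, and call $z=M_I^v$ the \emph{virtual position}. If $z\in D$, the strategy acts arbitrarily. Otherwise, consider the edges $(v,c,v')$ with
\[
z\cdot c\in F(v')\quad\text{and}\quad r(v',z\cdot c)<r(v,z).
\]
If $v$ belongs to Antagonist, all its edges are of this kind. If $v$ belongs to Protagonist, at least one is, and she plays it. If $v'\in V^+$, the new state is some $J$ with $z\cdot c\preceq M_J^{v'}$.

\textbf{Showing that it wins.} Consider a play from a node $v$ with $(0,0)\in F(v)$, and suppose that the ant never falls. Then the play stays in $V^+$. By induction, the real position is always $\preceq$ the virtual one. As $D$ is downward closed, the virtual position is never in $D$.

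Consider the virtual height minus the real height. It is less than $n$ at all times. Applying a color to both positions does not change it. Replacing $z\cdot c$ by $M_J^{v'}$ increases it, unless $z\cdot c=M_J^{v'}$. So from some moment on, $z\cdot c=M_J^{v'}$ at every step. But then the value of $r$ at the current node and the virtual position decreases forever, which is impossible.
\end{proof}

\section{Lower Bounds on the Chromatic Memory}\label{sec:low}

We show that $\Ws$, $\lnot\Ws$, $\Wr$ and $\Wt$ have infinite chromatic memory complexity. None of them can then have $\genmem=1$, so this finishes the proof of Theorem~\ref{thm:main}. Fix $Q\ge1$.

Let $\ell$ be the least power of two with $\ell\ge Q+2$, so that $4\le\ell\le2Q+2$. Let $\mathcal H$ be the graph with nodes $0,\dots,2\ell$, with $a$-edges $h\to h+1$ for $h<2\ell$, and with $b$-edges $h\to h-1$ for $h\ge3$. Along a path from 0 in $\mathcal H$, the height of the ant equals the current node, and the ant does not fall. A \emph{climb} is a word spelled by a path from $0$ to $\ell$ in $\mathcal H$.

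Put $e=a^\ell b^\ell$ and $x_t=a^\ell e^t$. For $t\ge1$, the climb $x_t$ brings the ant to $(\ell,1)$ in both ladders $g$ and $g'$.

\begin{lemma}\label{lem:fool}
Let $\mathcal M$ be a chromatic memory structure with at most $Q$ states, and let $t>Q$. There is a climb $y$ with $|y|\le|x_{t+Q}|$ that brings $\mathcal M$ to the same state as $x_t$, and brings the ant to $(\ell,0)$ in both ladders.
\end{lemma}

\begin{proof}
Let $p$ be the state of $\mathcal M$ after $x_{t-1}$. Since $t-1\ge Q$, we have $p\cdot e^r=p$ for some $1\le r\le Q$. Reading $b$'s from $p\cdot a^\ell$, the automaton enters a cycle of some length $d\ge1$ after at most $Q-d$ steps. Hence $a^\ell b^{\ell+d}$ and $a^\ell b^{\ell-d}$ both lead from $p$ to $p\cdot e$. Set
\[
y=x_{t-1}\;a^\ell b^{\ell+d}\;e^{r-1}\;a^\ell b^{\ell-d}.
\]
This word brings $\mathcal M$ to $p\cdot e$, as $x_t$ does, and $|y|=|x_{t+r}|$. It is a climb because $\ell-d\ge2$. Its last $a$ leads to the height $2\ell-d$, which lies strictly between $\ell$ and $2\ell$. So the final flag is 0.
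\end{proof}

\begin{proposition}\label{prop:low}
We have $\chrmem(\Ws,6Q+9)>Q$, $\chrmem(\lnot\Ws)>Q$ and $\chrmem(\Wr)>Q$.
\end{proposition}

\begin{proof}
\textbf{The condition $\Ws$.} Antagonist owns $\mathcal H$, and the game starts at 0. At the node $\ell$ he may leave $\mathcal H$ along a path spelling $b^{\ell-1}$, which ends in a node $w$ of Protagonist. From $w$, two paths spelling $b$ and $abb$ lead to a node whose only edge is an $a$-loop. This arena has $3\ell+3\le6Q+9$ nodes.

If Antagonist stays in $\mathcal H$, the ant never falls. Otherwise, it arrives at $w$ in a position $(1,i)$. The word $b$ takes it to $(0,i)$, and $abb$ takes it to $(0,1-i)$. Exactly one choice is safe, and which one depends on $i$. So Protagonist can win. However, a strategy with $Q$ chromatic states makes the same choice after $x_{Q+1}$ as after the climb $y$ from Lemma~\ref{lem:fool}. It loses one of these two plays.

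\textbf{The condition $\lnot\Ws$.} We must stop Antagonist from staying in $\mathcal H$. Replace $\mathcal H$ by a starting node of Antagonist with one path for each climb of length at most $|x_{3Q}|$. These paths end in a common node, where the path spelling $b^{\ell-1}$ begins. Protagonist wins by making the unsafe choice at $w$. The same two climbs defeat any strategy with $Q$ chromatic states.

\textbf{The condition $\Wr$.} Again Antagonist picks a climb of length at most $|x_{3Q}|$. It ends in a node $w$ of Protagonist, which has a cycle spelling $e$ and an exit spelling $b^\ell a^\omega$. She wins exactly if she exits when the flag is 1. She can do so by taking the cycle once.

Suppose that she wins with $Q$ chromatic states. After the climb $x_{Q+1}$, she exits after fewer than $Q$ cycles, since otherwise her memory repeats and she never exits. So she exits in the state reached on $x_t$, for some $Q<t\le2Q$. Let Antagonist play the climb $y$ that Lemma~\ref{lem:fool} gives for this $t$. She then exits at once with flag 0, and loses.
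\end{proof}

\begin{proposition}
We have $\chrmem(\Wt)>Q$.
\end{proposition}

\begin{proof}
Let $d=Q!$, and choose $L=2^j\ge d+Q$. Put
\[
x=a^{2L-2}\,b\,a^{L}\,b^{j},\qquad y=a^{2L-2+2d}\,b\,a^{L-d}\,b^{j}.
\]
For $m\ge Q$, the words $a^m$ and $a^{m+d}$ act identically on any automaton with at most $Q$ states. Therefore so do $x$ and $y$.

In $Z_*$, start the ant at $(2,0)$. The first $b$ of $x$ brings it to $(L,1)$, and the first $b$ of $y$ brings it to $(L+d,0)$. In both cases it then climbs to the height $2L$ and descends to the height 2, flipping its flag $j$ times. So one of $x,y$ leads to $(2,0)$ and the other leads to $(2,1)$. Next, let $t_0=aabba$ and $t_1=ba$. For $i\in\{0,1\}$, the definition of $Z_*$ gives
\[
(2,i)\cdot t_i=(2,0),\qquad (2,i)\cdot t_{1-i}=\bot .
\]

Consider the arena in which each round consists of Antagonist choosing $x$ or $y$, and then, at a single node, Protagonist choosing $t_0$ or $t_1$. She can bring the ant back to $(2,0)$ in every round, so she wins. If she uses $Q$ chromatic states, her sequence of choices does not depend on his. He can then ensure that the word of every round sends $(2,0)$ to $\bot$. We claim that the resulting play is not in $\Wt$.

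Suppose that some ant, placed somewhere at some time, never falls. By monotonicity, we may assume that it is placed at the beginning of a round, at a height of at least 2. Compare its height with a reference number that starts at 2, increases by one on $a$, and is halved on $b$. The reference number is even whenever $b$ is read. It equals 1 before the last letter of each round, and 2 after it. The excess of the height over the reference number is unchanged by $a$, and is halved and rounded down by $b$. So the excess eventually vanishes. After that, a round ends with $a$ being read at height 1. The next round then starts at $(2,0)$, and the ant falls in it. This is a contradiction.
\end{proof}

\section{Prefix-Independent Conditions}\label{sec:pi}

In this section we prove Theorem~\ref{thm:pi}. We use the determinacy of Borel games~\cite{martin} and the following lifting theorem~\cite{blorv}. Suppose that each player has a chromatic memory structure that suffices for optimal play in all arenas owned entirely by this player. Then the product of the two structures suffices for both players in all arenas. Hence we only have to find such a structure for Protagonist.

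Let $k=\genmem(W)$. There is a single automaton $\mathcal B_0$ over $C$ such that Antagonist has an optimal $\mathcal B_0$-strategy in every arena. Indeed, there are finitely many automata with $\chrmem(\lnot W)$ states. If each failed in some arena, all would fail in the disjoint union of these arenas. We may assume that $\mathcal B_0$ also counts the length modulo 2. Let $\mathcal B$ be the automaton that remembers the last transition taken by $\mathcal B_0$, restricted to its reachable states.

A \emph{loop} at a state $s$ is a non-empty path of $\mathcal B$ from $s$ to $s$. We identify paths with their words when the first state is clear. Loops at $s$ have length at least 2, and all of them end with the same transition of $\mathcal B_0$. A loop $u$ is \emph{positive} if $u^\omega\in W$, and \emph{negative} otherwise. By prefix-independence, a loop $xz$ and its rotation $zx$ have the same sign.

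A set of loops at $s$ is \emph{losing} if all non-empty finite products of its elements are negative. Let $\mathcal L_s$ be the family of inclusion-maximal losing sets at $s$. By Zorn's lemma, every losing set, including the empty one, is contained in a member of $\mathcal L_s$. Members of $\mathcal L_s$ are closed under products.

\begin{fact}\label{fact:short}
Let $F$ be a finite set of loops at $s$. If some infinite product of elements of $F$ is in $W$, then some product of at most $k$ elements of $F$ is positive.
\end{fact}

\begin{proof}
Take a node of Protagonist with a cycle spelling each element of $F$. She wins from it with $k$ states. Her memory at this node is eventually periodic, with a period of at most $k$ visits.
\end{proof}

\begin{fact}\label{fact:pos}
Suppose that the nodes of an arena are labeled by reachable states of $\mathcal B_0$ so that every edge follows a transition of $\mathcal B_0$. If Antagonist wins from a node $v$, then he wins from $v$ positionally.
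\end{fact}

\begin{proof}
Attach a path to $v$ that spells a word bringing $\mathcal B_0$ to the label of $v$. He still wins from the start of this path. In plays from there, the state of $\mathcal B_0$ is determined by the node.
\end{proof}

The arenas in the next two lemmas admit such a labeling, because all loops at $s$ end with the same transition of $\mathcal B_0$. We write $c$ for the color of this transition, and $u^-$ for a loop $u$ without its last letter. The first arena is modeled on the lower bounds for Muller games in~\cite{djw}.

\begin{lemma}\label{lem:finite}
For every $s$, we have $|\mathcal L_s|\le k$.
\end{lemma}

\begin{proof}
Suppose that $L_0,\dots,L_k\in\mathcal L_s$ are distinct. By maximality, there are finite sets $F_i\subseteq L_i$ such that $F_i\cup F_j$ is not losing whenever $i\neq j$. Take a node $h$ of Antagonist with a $c$-edge to a node $\{i,j\}$ of Protagonist for each pair $i\ne j$. For each $u\in F_i\cup F_j$, add a path spelling $u^-$ from $\{i,j\}$ to $h$.

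A positional strategy of Antagonist always picks the same pair, and loses to a repeated positive product. By Fact~\ref{fact:pos} and determinacy, Protagonist wins from $h$. Fix her winning strategy with $k$ states.

For each $i$, there is a memory state $m_i$, reachable at $h$, in which none of her answers belongs to $F_i$. Otherwise Antagonist could force an infinite product of elements of $F_i$, and by Fact~\ref{fact:short} such a product is not in $W$. Now $m_i=m_j$ for some $i\neq j$. In this state she has no answer to the pair $\{i,j\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $L\in\mathcal L_s$, and let $u,v$ be loops at $s$. If $u,v\notin L$, then $uv\notin L$.
\end{lemma}

\begin{proof}
Suppose that $uv\in L$. Choose a finite $F\subseteq L$ such that neither $F\cup\{u\}$ nor $F\cup\{v\}$ is losing. Take two nodes $p,q$ of Protagonist. Add a cycle at $p$ for each element of $F$, a path spelling $u$ from $p$ to $q$, and a path spelling $v$ from $q$ to $p$. For each of these paths, spelling a loop $w$, add a path spelling $w^-$ from the same source to a common node $h$ of Antagonist. The node $h$ has $c$-edges to $p$ and to $q$.

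Antagonist wins from $p$: at $h$ he always moves to the end of the corresponding original path. The play is then an infinite product of elements of $F\cup\{uv\}\subseteq L$, and Fact~\ref{fact:short} applies. By Fact~\ref{fact:pos}, he also wins positionally.

If he always moves to $p$, Protagonist can produce any infinite product of elements of $F\cup\{u\}$. If he always moves to $q$, she can finish each word of $F\cup\{v\}$ at $p$ or at $q$, as she likes. She can then produce $uv$ followed by any infinite product of elements of $F\cup\{v\}$. In both cases she beats him, a contradiction.
\end{proof}

For a path $x$ of $\mathcal B$ from $t$ to $s$, and for $L\in\mathcal L_s$, define the \emph{trace}
\[
\tr_x(L)=\{z\mid z\text{ is a possibly empty path from $s$ to $t$, and }zx\in L\}.
\]
We call $L$ \emph{$x$-maximal} if no member of $\mathcal L_s$ has a strictly larger trace.

\begin{lemma}\label{lem:max}
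If $u$ is a negative loop at $s$ and $L\in\mathcal L_s$ is $u^k$-maximal, then $u\in L$.
\end{lemma}

\begin{proof}
Suppose that $u\notin L$, and let $T=\tr_{u^k}(L)$. By Lemma~\ref{lem:prime}, no power of $u$ is in $L$. So $T$ does not contain the empty path. By the same lemma, $zu^j\in L$ for all $z\in T$ and $0\le j<k$.

A product of at most $k$ elements of $T\cup\{u\}$ is either a power of $u$ or a rotation of a product of such loops $zu^j$. In both cases it is negative. By Fact~\ref{fact:short}, the set $T\cup\{u\}$ is losing, so it lies in some $L'\in\mathcal L_s$. Then $\tr_{u^k}(L')$ contains both $T$ and the empty path. This contradicts the maximality of $L$.
\end{proof}

The main step is to select maximal sets by a finite automaton.

\begin{lemma}\label{lem:select}
To every path $x$ of $\mathcal B$, ending in a state $s$, one can assign a non-empty family $K(x)\subseteq\mathcal L_s$ so that:
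\begin{enumerate}[(i)]
\item all members of $K(x)$ are $x$-maximal;
\item $K(yx)\subseteq K(x)$ for every path $yx$;
\item $K(x)$ is computed by a finite automaton reading the transitions of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear order on each $\mathcal L_s$. For the empty path at $s$, let $K$ be $\mathcal L_s$. For a path $ex$ with first transition $e$, consider the sets $\tr_{ex}(L)$ for $L\in K(x)$. For each inclusion-maximal set among them, put into $K(ex)$ the first $L\in K(x)$ that has this trace. This gives (ii).

Distinct members of $K(x)$ have incomparable traces $\tr_x$. We also have $\tr_{ex}(L)=\{z\mid ze\in\tr_x(L)\}$. So, by induction, every trace $\tr_x(L)$ with $L\in\mathcal L_s$ is contained in the trace of a member of $K(x)$. This gives (i).

For a transition $e$ from $r$ to $t$ and for $L\in\mathcal L_t$, the set $\{ez\mid ze\in L\}$ is losing, by rotation. Fix $\psi_e(L)\in\mathcal L_r$ containing it. For a path $x=e_1\dots e_m$, put $\psi_x=\psi_{e_1}\circ\dots\circ\psi_{e_m}$. Then $zx\in L$ implies $xz\in\psi_x(L)$. The set $\{zx\mid xz\in\psi_x(L)\}$ is losing as well, so it lies in a maximal losing set. Hence, if $L$ is $x$-maximal, then
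\begin{equation}\label{eq:conj}
zx\in L\iff xz\in\psi_x(L).
\end{equation}

Now let $ex$ be a path, let $L_1,L_2\in K(x)$ be distinct, and put $L_i'=\psi_x(L_i)$. We claim that
\begin{equation}\label{eq:local}
\tr_{ex}(L_1)\subseteq\tr_{ex}(L_2)\iff\tr_e(L_1')\subseteq\tr_e(L_2').
\end{equation}
By \eqref{eq:conj}, we have $\tr_{ex}(L_i)=\{z\mid xze\in L_i'\}$. This proves the implication from right to left. Conversely, suppose that $ye\in L_1'\setminus L_2'$. Since $\tr_x(L_1)\not\subseteq\tr_x(L_2)$, equivalence \eqref{eq:conj} gives a path $z$ with $xz\in L_1'\setminus L_2'$. The product $xz\,ye$ is in $L_1'$, and by Lemma~\ref{lem:prime} it is not in $L_2'$. So $zy\in\tr_{ex}(L_1)\setminus\tr_{ex}(L_2)$, which proves \eqref{eq:local}.

By \eqref{eq:local}, the pair $(K(ex),\psi_{ex})$ is determined by $e$, the last state of $x$, and the pair $(K(x),\psi_x)$. By Lemma~\ref{lem:finite}, there are finitely many such pairs. So a finite automaton computes $K(x)$ by reading $x$ from right to left. Regular languages are closed under reversal, and (iii) follows.
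\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Identify a word $w$ with the path that it spells from the initial state of $\mathcal B$. By Lemma~\ref{lem:select}, there is a deterministic finite automaton $\mathcal M$ over $C$ whose state after $w$ determines both the state of $\mathcal B$ and $K(w)$.

Let $m$ be the state of $\mathcal M$ after some word $w$, and fix $L\in K(w)$. Let $u$ be a non-empty word with $m\cdot u=m$ and $u^\omega\notin W$. Then $u$ is a negative loop of $\mathcal B$, and $L\in K(w)=K(wu^k)\subseteq K(u^k)$. By Lemma~\ref{lem:max}, we get $u\in L$. Since $L$ does not depend on $u$, any product of two such words is again negative.

Take an arena owned by Protagonist, and form the reachable part of its product with $\mathcal M$. Call a closed walk there positive if repeating it gives a word of $W$. A positive closed walk that is not a simple cycle splits, after a rotation, into two shorter closed walks at the same vertex. By the previous paragraph, one of them is positive. So every positive closed walk contains a positive simple cycle.

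Fix a maximal family of vertex-disjoint positive simple cycles. Every positive simple cycle meets one of them. Let Protagonist follow these cycles, and elsewhere move along a shortest path towards them if there is one. This is an $\mathcal M$-strategy. If she can win from a node, she can do so with finite memory, so a positive closed walk is reachable from it. Our strategy then wins from this node too. Thus $\mathcal M$ suffices in all her one-player arenas, and the lifting theorem finishes the proof.
\end{proof}

\section{Growth of the Chromatic Memory}\label{sec:growth}

In this section we prove Theorem~\ref{thm:growth}. Its lower bound is Proposition~\ref{prop:low}. Fix $W$ with $\genmem(W)=k$ and an arena $\mathcal A$ with $n$ nodes.

\begin{proposition}
If $W$ is a safety condition, then $\mathcal A$ has an optimal strategy with at most $(k|C|+1)n+1$ states of chromatic memory.
\end{proposition}

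\begin{proof}
Every finite play with a finite-memory strategy extends to an ultimately periodic play with it. So we may replace $W$ by the closure of its ultimately periodic words. This changes neither the winning finite-memory strategies nor the nodes from which Protagonist wins. Now every residual is the closure of its ultimately periodic words.

We first bound the width of the family of residuals, as in~\cite{cfh}. Suppose that, for some color $c$, the residuals $R_i=(w_ic)^{-1}W$, $0\le i\le k$, are pairwise incomparable. Choose ultimately periodic words $\alpha_{ij}\in R_i\setminus R_j$ for $i\neq j$. Let paths spelling $w_0,\dots,w_k$ lead to one node of Protagonist. There she picks an index $i$ by a $c$-edge, and then Antagonist picks one of the words $\alpha_{ij}$. After $w_i$, the only winning choice is $i$. So an optimal strategy needs $k+1$ states, a contradiction. Hence the residuals have width at most $k'=k|C|+1$. Split them into chains $\mathcal R_1,\dots,\mathcal R_{k'}$.

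For a closed set $R$, let $\win(R)$ be the set of nodes of $\mathcal A$ from which Protagonist wins w.r.t.~$R$. Put
\[
\theta(i,v)=\bigcap\{R\in\mathcal R_i\mid v\in\win(R)\}
\]
whenever the family on the right is non-empty. The strategies winning from $v$ w.r.t.~a closed set form a closed subset of the compact space of all strategies. Therefore $v\in\win(\theta(i,v))$. The states of our memory are the sets $\theta(i,v)$ and the initial state $W$.

Let $\theta$ be a state and $c$ a color. The set $c^{-1}\theta$ is the intersection of a non-empty chain of residuals. For some $j$, every member of this chain contains a member that lies in $\mathcal R_j$. So $c^{-1}\theta$ is an intersection of members of $\mathcal R_j$. It follows that $\theta(j,v)\subseteq c^{-1}\theta$ for all $v\in\win(c^{-1}\theta)$. These sets $\theta(j,v)$ are nested, and we let $\theta\cdot c$ be the largest of them. Then
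\[
\theta\cdot c\subseteq c^{-1}\theta\qquad\text{and}\qquad\win(\theta\cdot c)=\win(c^{-1}\theta).
\]
If $\win(c^{-1}\theta)$ is empty, we define $\theta\cdot c$ arbitrarily.

In state $\theta$ at her node $v\in\win(\theta)$, Protagonist picks an edge $(v,c,v')$ with $v'\in\win(c^{-1}\theta)$. At a node of Antagonist in $\win(\theta)$, all edges have this property. So, after a play from $\win(W)$ colored by $w$, the current node is in $\win(\theta)$, and $\theta\subseteq w^{-1}W$. In particular, $w^{-1}W\ne\varnothing$. Since $W$ is closed, the infinite play is in $W$.
\end{proof}

For arbitrary conditions, residuals are not enough. We adapt the structuration technique of Ohlmann~\cite{ohl} and of Casares and Ohlmann~\cite{co}, which orders the vertices of a graph by letting Protagonist jump between them. That technique uses uncolored or neutral edges, which our arenas lack. We replace them by blocks of two colors and an extremal argument.

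\begin{proposition}
The arena $\mathcal A$ has an optimal strategy with $O\big(|C|^2(k^2n+1)^k\big)$ states of chromatic memory.
\end{proposition}

\begin{proof}
Let $S$ be an optimal strategy with $k$ states. We may assume that it wins from some node. Its plays from the winning nodes are the paths of a colored graph $G$ from a set $I$ of initial vertices. The vertices of $G$ are the reachable pairs of a node and a memory state. So $G$ has $N\le kn$ vertices and no dead ends.

A \emph{cover} is a finite graph $H$ with edges labeled by words of length 2, and with a root that has no incoming edges. Each vertex $h$ carries a non-empty set $Y(h)$ of vertices of $G$, and the root carries $I$. Each other vertex also has a \emph{type} $d(h)\in C$. We require the following.
\begin{itemize}
\item All infinite paths from the root spell words of $W$.
\item The word on an edge entering $h$ ends with $d(h)$.
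\item If $q\in Y(h)$ and $G$ has a path from $q$ to $q'$ colored $cd$, then $H$ has a $cd$-edge from $h$ to some $h'$ with $q'\in Y(h')$.
\end{itemize}
The \emph{tag} of a non-root vertex $h$ is the pair $(d(h),Y(h))$. The graph $G$ itself yields a cover in which all tags have singleton sets. Let $n_j$ count the distinct tags whose set has size $j$. Fix a cover $H$ for which $(n_1,\dots,n_N)$ is lexicographically least.

\textbf{The tags of one type have width at most $k$.} Suppose that $(d,Y_0),\dots,(d,Y_k)$ are tags with pairwise incomparable sets. Let $B$ be the set of vertices with these tags. Turn $H$ into an arena of Antagonist by subdividing its edges. Add one node $z$ of Protagonist, with $d$-edges to all vertices of $B$. For every $cd$-edge from a vertex $h$ into $B$, add a $c$-edge from $h$ to $z$.

Protagonist wins from the root, since at $z$ she can always complete an edge of $H$. So she wins with $k$ states. The plays with this strategy form a cover $H'$. Its vertices are pairs of a vertex of $H$ and a memory state, and they inherit their tags from $H$. Her moves from $z$ lead to at most $k$ vertices of $H'$, which we call \emph{exits}. Some tag $(d,Y_t)$ is therefore not the tag of an exit.

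Consider a $cd$-edge of $H'$ from $h$ to a vertex $h'$ with tag $(d,Y_t)$. By construction, there is also a $cd$-edge from $h$ to an exit $h''$. Redirect the first edge to a new vertex $[h',h'']$ with tag $(d,Y_t\cup Y(h''))$. Do this for all such edges. Then give each $[h',h'']$ copies of all outgoing edges of $h'$ and of $h''$, as redirected. Finally, delete the vertices with tag $(d,Y_t)$.

An infinite path from the root of the new graph lifts to $H'$: at $[h',h'']$, choose the vertex whose edge is used next. So the new graph is a cover. It has lost the tag $(d,Y_t)$, and all its new tags have sets larger than $Y_t$. This contradicts the choice of $H$.

\textbf{A cover with few vertices.} Build an arena in which Antagonist owns the root and the tags of $H$. From a node with set $Y$, he picks $q\in Y$ and a path of $G$ from $q$ to some $q'$, colored $cd$. He then moves by a $c$-edge to a node $(d,q')$ of Protagonist. She moves by a $d$-edge to any tag $(d,Y')$ with $q'\in Y'$. She wins from the root by tracing a path in $H$. A winning strategy with $k$ states gives a cover $H''$ in which every tag is a tag of $H$ and belongs to at most $k$ vertices.

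\textbf{The memory structure.} Apply the subset construction to $H''$, starting from the root. After each step, keep only one vertex for each inclusion-maximal set $Y(h)$. The tags of one type split into $k$ chains of length at most $N$, and a subset holds at most one vertex from each chain. So there are at most $|C|(kN+1)^k+1$ subsets. Reading colors one at a time multiplies this number by at most $|C|+1$. Call the resulting automaton $\mathcal M$.

After a word of even length, the sets $Y(h)$ in the current subset together contain all vertices that $G$ can reach from $I$ on this word. So, in plays with $S$ from the winning nodes, the subset is never empty. Conversely, if the subset is never empty on an infinite word, then K\H{o}nig's lemma gives a path of $H''$ from the root spelling it. Such a word is in $W$.

Keeping the subset non-empty amounts to avoiding a set of vertices in the product of $\mathcal A$ and $\mathcal M$. For this goal Protagonist has a positional optimal strategy. It is an $\mathcal M$-strategy in $\mathcal A$, and it wins w.r.t.~$W$ wherever $S$ does.
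\end{proof}

\end{document}
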